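# Global separation in an infinite relativized polynomial hierarchy

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a decidable oracle relative to which the polynomial hierarchy is infinite and, for every $k\ge1$, any two disjoint $\Sigma^p_k$ sets are separated by a $\Delta^p_k$ set. Thus $\Sigma^p_k\cap\Pi^p_k=\Delta^p_k$ at every level, as in the arithmetical hierarchy. This answers a question of Buhrman, Fortnow, Koucký, Rogers and Vereshchagin. More generally, the set of levels at which the equality holds can be prescribed. The proof adapts the method by which Hoffelner forced separation throughout the projective hierarchy.

## 1. Introduction

By Post's theorem, a set which is both $\Sigma^0_k$ and $\Pi^0_k$ is computable from a $\Sigma^0_{k-1}$ set, although the arithmetical hierarchy is infinite. Neither the equality nor the infinitude is known for the polynomial hierarchy [St]. Write $\Sigma_k^A,\Pi_k^A,\Delta_k^A$ for its levels relative to an oracle $A$, so that $\Delta_1^A=\mathrm P^A$ and $\Delta^A_{k+1}=\mathrm P^{\Sigma_k^A}$. We consider two statements.

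- $\mathrm{Post}(k)$: $\Sigma_k^A\cap\Pi_k^A=\Delta_k^A$.
- $\mathrm{Sep}(k)$: for disjoint $X_0,X_1\in\Sigma_k^A$ there is $C\in\Delta_k^A$ with $X_1\subseteq C$ and $C\cap X_0=\varnothing$.

The second implies the first. Both are trivial if the hierarchy collapses to $\Delta_k^A$, which is possible for every $k$ by Ko [Ko]. Yao [Ya] and Håstad [Ha] gave oracles with an infinite hierarchy.

The first level is well understood. Baker, Gill and Solovay [BGS] obtained $\mathrm{Post}(1)$ together with $\mathrm P\ne\mathrm{NP}$. Blum and Impagliazzo [BI] showed that a generic oracle, added to one with $\mathrm P=\mathrm{NP}$, gives $\mathrm P=\mathrm{NP}\cap\mathrm{coNP}=\mathrm{UP}$ and an infinite hierarchy. For $\mathrm{Sep}(1)$ see Fortnow and Rogers [FR].

Blum and Impagliazzo asked whether their collapses recur at the higher levels. Fortnow and Yamakami [FY] showed that, relative to a generic oracle, $\mathrm{Post}(k)$ fails for every $k\ge2$. Buhrman, Fortnow, Koucký, Rogers and Vereshchagin [BFKRV] made all total NP search problems easy while keeping the hierarchy infinite, but the second-level analogue fails for their oracle. They raised the question whether some oracle makes the hierarchy infinite and satisfies $\mathrm{Post}(k)$ for all $k$. We know of no earlier oracle with an infinite hierarchy which satisfies even $\mathrm{Post}(2)$.

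### 1.1 Main results

**Theorem 1.** *There is a decidable oracle relative to which the polynomial hierarchy is infinite and $\mathrm{Sep}(k)$ holds for every $k\ge1$.*

**Theorem 2.** *For every $K\subseteq\{1,2,\dots\}$ there is an oracle, computable from $K$, relative to which the polynomial hierarchy is infinite, $\mathrm{Sep}(k)$ holds for $k\in K$, and $\mathrm{Post}(k)$ fails for $k\notin K$.*

Theorem 1 is the case of Theorem 2 in which $K$ contains all levels. It also gives $\mathrm{UP}^{\Sigma_{k-1}^A}=\Delta_k^A$, so both collapses of [BI] hold at every level. The stronger question of [BFKRV], about total search problems at all levels, is not settled here.

### 1.2 The method

Hoffelner [Ho] constructs an extension of $L$ in which $\Sigma^1_n$-separation holds for all $n\ge3$. We take three ideas from his proof.

1. Separators are stored in a tower of coding predicates. Each predicate is read from the previous one with one more quantifier, and what it stores is invisible at the previous level.
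2. Truth is replaced by *certified* witnesses and by *possibility*. Possibility does not depend on what is stored at the higher levels, and this is proved by one recursion through all finite levels.
3. A pair of sets is first tested for a possible common point. If there is none, witnesses for the two sides cannot be amalgamated, and a point goes to side 1 exactly if this side is possible.

Two obstacles arise in polynomial time. The separator must be read deterministically with one quantifier fewer. Also, there are no fresh generic reals in which to hide a witness.

We therefore store a bit as the parity of the highest nonempty row of a table. The height is geometrically distributed, and the entries lie at random positions. The usual random restrictions fix most variables, whereas here every stored bit has to survive. Section 2 proves a switching lemma for this situation. It requires the stored bits to be independent of the randomness that hides them, and we arrange this by treating lengths in groups, from the longest to the shortest.

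### 1.3 How to read this paper

Section 2 is probabilistic and is used only through Lemma 2.3. Section 3 defines the predicates and the allowable extensions. Section 4 proves Theorem 2, and its central result is Proposition 4.1. No earlier circuit lower bound is used.

### 1.4 Notation

A *$\Sigma_j$ machine* accepts $x$ if $\exists v_1\forall v_2\cdots R^A(x,v_1,\dots,v_j)$. Here the $v_i$ have length $T(|x|)$ for a polynomial $T$ with $T(m)>m$, and the algorithm $R$ makes at most $T(|x|)$ queries, each of length at most $T(|x|)$. A *$\Delta_j$ machine* is a polynomial-time algorithm which queries a $\Sigma_{j-1}$ machine.

A *term* is a conjunction of literals on distinct variables. A *DNF* is an ordered disjunction of terms, and its *width* is the largest size of a term. Two terms *conflict* if some variable occurs in them with opposite signs. Decision trees never repeat a query. Sets are identified with their characteristic functions.

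### 1.5 Background

Storing answers in the highest nonempty row is familiar from oracles which make $\mathrm P^{\mathrm{NP}}$ large [BT, Aa]. Aaronson, Ingram and Kretschmer [AIK] encode answers so that one class can read them and another cannot. The counting arguments of Section 2 follow the pattern of Razborov's proof of the switching lemma [Ra]. The separating decision tree in Section 4 is the standard one from [BI, HH, Ta].

## 2. Coding machinery

Fix a finite set of *blocks*. A block $s$ has rows $1,\dots,R_s$, and each row has at least $2^\nu$ *positions*. A block, a row and a position together form a *cell*, which we regard as a Boolean variable. Put $\varepsilon=2^{-\nu/2}$.

A *seed* $r=(t,\pi)$ consists of independent random variables. For each block it has a number $t_s$ with $\Pr[t_s=h]=\varepsilon(1-\varepsilon)^h$ for $h\ge0$. For each row it has a uniformly chosen position, which determines the *hidden cell* of that row.

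Given a bit $z_s$ for each block, put
$$Y_{s,i}=1\iff i\le 2t_s+z_s .$$
Let $\mathrm{Enc}_r(z)$ be the set of hidden cells of the rows with $Y_{s,i}=1$.

We first remove the positions. Let $f$ be a DNF of width at most $w$ in the cells, and fix the values $Y$.

**Procedure I.** Keep a set $Q$ of rows, initially empty. A term is *open* if its positive literals are true and its negative literals in rows of $Q$ are true. In each round, answer 0 if no term is open. Otherwise take the first open term, add its rows to $Q$, and answer 1 if this term is true.

Any answer given is the value of $f$.

**Lemma 2.1.** *The probability over $\pi$ that Procedure I gives no answer within $m$ rounds is at most $(w^22^{-\nu})^m$.*

*Proof.* Fix $\pi$ for which no answer is given. Let $T_1,\dots,T_m$ be the chosen terms, and let $Q_\iota$ be the set $Q$ after round $\iota$. The term $T_\iota$ is open but false. So it has a negative literal on the hidden cell of some row $\rho_\iota\notin Q_{\iota-1}$. It has no positive literal in $\rho_\iota$, since such a literal would concern the same cell. It has no literal at all in $\rho_{\iota+1},\dots,\rho_m$.

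Replace the position in each $\rho_\iota$ by any of the first $2^\nu$ positions, obtaining $\pi'$. We recover $\pi$ and these $m$ choices from $\pi'$ and at most $2m$ hints in $\{1,\dots,w\}$.

Suppose that $T_1,\dots,T_{\iota-1}$ are known and that the old positions in $\rho_1,\dots,\rho_{\iota-1}$ have been restored. Some of the rows $\rho_\iota,\dots,\rho_m$ may be marked, and no other row is. Find the first term which is open for $Q_{\iota-1}$ under the current positions and has no positive literal in a marked row. Note that $T_\iota$ has these properties.

- If the term found has a positive literal in one of $\rho_\iota,\dots,\rho_m$, a hint points to this literal. We mark its row and search again.
- Otherwise the term is open under $\pi$, so it is $T_\iota$. A hint points to its negative literal on the old hidden cell of $\rho_\iota$. We restore this position and remove any mark from the row.

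The sign of the indicated literal distinguishes the cases. Each $\rho_\iota$ is marked at most once and restored once. Hence $2^{\nu m}$ times the number of such $\pi$ is at most $w^{2m}$ times the number of all $\pi$. ∎

Next let $g$ be a DNF of width at most $w$ in the variables $Y_{s,i}$, without negations, and fix $z$.

**Procedure II.** Keep a set $Q$ of blocks, initially empty. A term is *possible* if it is true when $z_s$ is replaced by 1 for all $s\notin Q$. In each round, answer 0 if no term is possible. Otherwise add the blocks of the first possible term to $Q$. After $m$ completed rounds, answer 1.

**Lemma 2.2.** *The probability over $t$ that the answer differs from the value of $g$ is at most $(4mw\varepsilon)^m$.*

*Proof.* A true term is always possible. So an error means that $g$ is false and $m$ rounds are completed. Fix such a $t$, with chosen terms $T_\iota$ and sets $Q_\iota$.

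For a block $s$ occurring in a term $T$, let $T(s)$ be the highest row of $s$ mentioned by $T$. In round $\iota$ consider only the terms whose literals in blocks of $Q_{\iota-1}$ are true. Define the *slack* of such a term as
$$\min\{2t_s+1-T(s): s\text{ occurs in }T,\ s\notin Q_{\iota-1}\}.$$
Each of these terms is false, so the minimum exists and is at most 0. It equals 0 exactly for the possible terms.

Let $L=\lceil1/(2w\varepsilon)\rceil$ and choose integers $L>h_1\ge\dots\ge h_m\ge0$. Obtain $t'$ by adding $h_\iota$ to $t_s$ for every $s\in Q_\iota\setminus Q_{\iota-1}$.

We claim that $t'$ determines $t$ and $\vec h$. Suppose that $Q_{\iota-1}$ and the values of $t$ on it are known. Then we know which terms are considered in round $\iota$. Computing their slacks from $t'$ instead of $t$ raises each by at most $2h_\iota$, and raises that of $T_\iota$ by exactly $2h_\iota$. So the largest slack is $2h_\iota$, only possible terms attain it, and $T_\iota$ is the first term to attain it. This determines $h_\iota$, $Q_\iota$ and the values of $t$ on $Q_\iota$, and proves the claim.

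There are at least $(L/m)^m$ choices of $\vec h$, and
$$\Pr[t']\ge(1-\varepsilon)^{mw(L-1)}\Pr[t]\ge2^{-m}\Pr[t].$$
Summing over all pairs $(t,\vec h)$ bounds the error probability by $(2m/L)^m\le(4mw\varepsilon)^m$. ∎

**Lemma 2.3 (the interface).** *Let $1\le w\le q$ and $64q^3\le2^{\nu/2}$. Let $f$ be a DNF of width at most $w$, with at most $2^q$ terms, in the cells and in further variables $u$. Call a DNF with the same bounds, in those variables $u$ which occur in $f$, a $u$-query.*

*For each seed $r$ there are a $u$-query $P_r$ and a decision tree $D_r$ of depth at most $144q^5$. The tree asks $u$-queries and bits $z_s$ for blocks occurring in $f$. For all fixed $z$ and $u$:*

*(a)* $\Pr_r[D_r(z,u)\ne f(\mathrm{Enc}_r(z),u)]\le2^{-q}$;

*(b)* $\Pr_r[P_r(u)\ne f(\mathrm{Enc}_r(z),u)]\le5w\varepsilon$.

*Proof.* In both procedures we ignore the terms with a false $u$-literal.

Run Procedure I for $q+1$ rounds. Given $\pi$ and the values of $Y$ on $Q$, the question whether one of the first $h$ terms is open is a DNF in $Y$ and $u$ without negated $Y$-variables. A round requires $q+1$ such questions for a binary search, and at most $w$ values of $Y$. We obtain a tree of depth at most $6q^2$ which depends on $\pi$ but not on $t$. By Lemma 2.1, applied for each fixed $t$, it fails with probability at most $2^{-q-1}$.

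Replace each question in this tree by $8q^2$ rounds of Procedure II. Given $t$, such a round requires $q+1$ $u$-queries and at most $w$ bits of $z$. So the total depth is at most $6q^2\cdot24q^3$. By Lemma 2.2, applied for each fixed $\pi$, each replacement errs with probability at most $2^{-8q^2}$. There are fewer than $2^{6q^2}$ of them, which proves (a).

For (b), first replace $f$ by the assertion that some term is open for $Q=\varnothing$. Then replace this DNF by the assertion that one of its terms is possible for $Q=\varnothing$. The result is a $u$-query $P_r$. The two lemmas with $m=1$ bound the error by $w^22^{-\nu}+4w\varepsilon\le5w\varepsilon$. ∎

## 3. The coding predicates

From now on a block is a binary string $s$. It has $R_s=2^{|s|}$ rows, each with $2^{|s|}$ positions. Its cells are the strings $1sia$, where $i$ and $a$ have length $|s|$ and name a row and a position.

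For a set $B$ of strings, put $s\in\mathrm{Dec}(B)$ if $B$ meets the block $s$ and the highest row which it meets has an odd number. The coding predicates of an oracle $A$ are
$$A_1=A,\qquad A_{j+1}=\mathrm{Dec}(A_j).$$
Let $\ell_1(m)=m$ and $\ell_{j+1}(m)=\ell_j(3m+1)$. We call $\ell_j(|s|)$ the *base length* of $s$ at level $j$.

**Lemma 3.1.** *We have $A_j\in\Delta_j^A$. The value $A_j(s)$ depends only on the strings of $A$ of length $\ell_j(|s|)$. For each $\ell$, the values $A_j(s)$ of all non-cells $s$ of base length $\ell$, at all levels $j$, can be prescribed simultaneously.*

*Proof.* Binary search for the highest nonempty row shows $A_{j+1}\in\mathrm P^{\mathrm{NP}^{A_j}}$, and the first assertion follows by induction. The second is immediate. For the third, only finitely many levels have strings of base length $\ell$. Going down through these levels, put one cell of the first row of $s$ into $A_j$ if $s\in A_{j+1}$, and no cell of $s$ otherwise. ∎

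Fix $K$. Enumerate all *requirements* $(j_e,M_e^0,M_e^1)$, where $j_e\in K$ and $M^0_e,M^1_e$ are $\Sigma_{j_e}$ machines with a common polynomial $T_e$. We reserve three kinds of non-cells:

- the *codes* $c(e,x)=00\,1^e\,0\,x\,1\,0^{T_e(|x|)^2}$, used at level $j_e$;
- the *test strings* $010\,0^m$;
- the *markers* $011ba$ of size $m$, where $b$ is a bit and $a\in\{0,1\}^m$.

The *default value* of a non-cell is 0, except that the markers $011\,0^{m+1}$ have default value 1 at the levels $j\notin K$.

A *stage* consists of an oracle defined on the strings shorter than some $N$, and a finite set $E$ of *active* requirements.

**Definition 3.2.** An extension to the strings shorter than $N'$ is *allowable* if the following hold for all base lengths in $[N,N')$.

- **(A1)** If $e\in E$, and $M_e^b$ accepts $x$ while $M_e^{1-b}$ does not, then $A_{j_e}(c(e,x))=b$.
- **(A2)** If $j\notin K$, then $A_j$ contains exactly one marker of each size.

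The extension *refutes* $e$ if both machines of $e$ accept some $x$ with $T_e(|x|)<N'$.

The machines in (A1) only query strings shorter than $c(e,x)$. So by Lemma 3.1 there are allowable extensions of every length.

Define
$$L_k=\{0^m:010\,0^m\in A_{k+1}\},\qquad U_k=\{0^m:\exists a\in\{0,1\}^m\ \ 0111a\in A_k\}.$$
Then $L_k\in\Delta_{k+1}^A$. If $k\notin K$ and (A2) holds throughout, then $U_k\in\Sigma_k^A\cap\Pi_k^A$. There are two kinds of *tasks*.

- **(T1)** For $k\ge1$, make a given $\Sigma_k$ machine differ from $L_k$.
- **(T2)** For $k\notin K$, make a given $\Delta_k$ machine differ from $U_k$.

An extension *fulfils* a task if it determines both answers on some input $0^m$ and they differ.

## 4. Global separation

### 4.1 A toy problem

Suppose that we only want $\mathrm{Post}(2)$. If we stored each answer so that one NP query reads it, we would get $\mathrm{coNP}\subseteq\mathrm{NP}$. A block avoids this. An NP machine can verify that the top is at least a given row, but it then probably lies higher still, whichever bit is stored.

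The stored bits are not independent of the seeds, however. A machine can inspect blocks, and its answers are then stored in other blocks. The padding in $c(e,x)$ ensures that such information only passes to much longer strings. So the longest blocks can be removed first.

For separation we must also store a bit when neither machine accepts. This bit must be simple enough to pass through the same analysis. It will be chosen by a small decision tree which asks whether side 1 is still possible.

### 4.2 Scales, facts and suppliers

Fix a stage and a task of level $k$. **In Sections 4.2–4.4 we assume that no allowable extension refutes an active requirement.**

Let $m$ be large. Put $n=\ell_{k+1}(m+3)$ for (T1) and $n=\ell_k(m+4)$ for (T2). Extend the oracle allowably to all strings shorter than $n$. Choose $S\ge1$, independent of $m$, such that the computation of the task's machine on $0^m$ involves only strings shorter than $n^{2^S}$. For a $\Delta_k$ machine this includes the bound $T(|x|)$ for each of its queries $x$.

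For $0\le\sigma<S$, *scale $\sigma$* consists of the base lengths in $[n^{2^\sigma},n^{2^{\sigma+1}})$. From now on we only consider strings in these scales. A quantity is *polynomial* if it is at most $n^C$ for a constant $C$ independent of $m$.

For each $j\le k$ take an independent seed $r_j$ for the blocks whose cells lie at level $j$ in these scales. These blocks have length at least $\nu=\lfloor n/4^k\rfloor$. So the size condition of Lemma 2.3 holds for every polynomial $q$, once $m$ is large.

Consider the machines of the active requirements and the $\Sigma$ machine occurring in the task, on all inputs $x$ with $T(|x|)<n^{2^S}$. Fix some initial quantified variables, possibly none. If the remaining formula or its negation is in $\Sigma_j$ form, we call that formula a *$j$-fact*. For $j\ge1$, a $j$-fact is a disjunction of negations of $(j-1)$-facts.

The *scale* of a fact is the least $\sigma\ge-1$ with $T(|x|)<n^{2^{\sigma+1}}$. Since $|c(e,x)|>T_e(|x|)^2$,
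$$\text{a code in scale }\sigma\text{ concerns two facts of scale less than }\sigma.\tag{1}$$
Fix a polynomial $P$ such that there are at most $2^P$ facts and at most $2^P$ cells at the levels up to $k$.

A *$j$-supplier* is a function which defines a set $B_{j+1}$ scale by scale. On scale $\sigma$ it may use the oracle below that scale and the parts of $r_1,\dots,r_j$ in the scales below $\sigma$.

An oracle is *$j$-faithful* to the supplier if $A_{j+1}=B_{j+1}$ on all scales, and (A1) and (A2) hold at the levels up to $j$. The supplier is *lawful* if its values make (A1) and (A2) true at all levels above $j$. By (1) and Lemma 3.1, lawful values can always be chosen, with any prescribed values for the test strings. An oracle faithful to a lawful supplier is an allowable extension.

### 4.3 Certificates and possibility

**Proposition 4.1.** *Let $0\le j\le k$, let $q\ge1$ be polynomial, and let $m$ be large. Then there are:*

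- *a procedure which builds an oracle $A$ from a $j$-supplier and $r_1,\dots,r_j$, scale by scale, using no seed from a later scale;*
- *for each $j$-fact $\varphi$, a decision tree $D_\varphi$ of polynomial depth which queries $B_{j+1}$;*
- *if $j\ge1$, for each $j$-fact $\varphi$, a bit $\mathrm{Poss}(\varphi)$.*

*The trees and the bits depend on $r_1,\dots,r_j$, but not on the supplier. The tree $D_\varphi$ involves only strings and seeds from scales at most that of $\varphi$. For every supplier the following hold.*

*(a) With probability at least $1-2^{-q}$, the oracle is $j$-faithful and $D_\varphi(B_{j+1})=\varphi(A)$ for all $j$-facts $\varphi$.*

*(b) If $j\ge1$, then $\Pr[\varphi(A)\ne\mathrm{Poss}(\varphi)]\le2^{-q}+2^{-\nu/4}$ for each $j$-fact $\varphi$.*

*Proof.* We use induction on $j$, for all polynomials $q$. For $j=0$ let $A=B_1$, and let $D_\varphi$ simulate the deterministic algorithm. Now let $j\ge1$, and write $r_{<j}$ for $(r_1,\dots,r_{j-1})$. All cells in this proof are at level $j$.

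**A. Parameters.** Put $p=P+q+3$ and $d_\sigma=3^{S-\sigma}p$ for $-1\le\sigma\le S$. A set of cells is *$\sigma$-sparse* if it has at most $d_\sigma$ elements and meets each block $s$ only in rows at most $R_s-2\sigma-2$. A term is $\sigma$-sparse if its set of positive variables is. Sparseness for $\sigma$ implies sparseness for every smaller index.

A *hybrid* is a pair $(\sigma,X)$, where $0\le\sigma<S$ and $X$ is a union of two $\sigma$-sparse sets. There are at most $2^H$ hybrids, for a polynomial $H$. Apply the induction hypothesis with $q'=H+q+4$. This gives a procedure, and trees $D_\psi$ on $B_j$ for the $(j-1)$-facts $\psi$. Note that $q'$ was chosen before the depths of these trees were known.

**B. Certificates and separators.** By recursion on the scale we define trees which query only cells: $D^*_\psi$ for each $(j-1)$-fact $\psi$, and a *separator* $C_{e,x}$ for each code $c(e,x)$ with $e\in E$ and $j_e=j$.

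To obtain $D_\psi^*$ from $D_\psi$, replace each query to such a code by its separator. Answer every other query to a non-cell by the default value.

If $\varphi=\bigvee\neg\psi$ is a $j$-fact, a *certificate* for $\varphi$ is a path with output 0 in one of the trees $D^*_\psi$, regarded as a term. Let $f_\varphi$ be the DNF of all certificates for $\varphi$.

Let $c(e,x)$ lie in scale $\sigma$, and let $\varphi^b$ be the fact that $M_e^b$ accepts $x$. By (1), the certificates for $\varphi^0$ and $\varphi^1$ are already defined. Let $w_\sigma$ bound their sizes. The separator $C_{e,x}$ performs up to $w_\sigma+1$ rounds of the following step:

> If no $\sigma$-sparse certificate for $\varphi^1$ is consistent with the answers so far, output 0. Otherwise query all variables of the first one.

If all rounds are completed, it outputs 1.

Each scale increases the depths polynomially, and there are only $S$ scales. So one polynomial $w$ bounds the depths of all these trees. They depend only on $r_{<j}$. A separator in scale $\sigma$ involves only cells and seeds from the scales below $\sigma$.

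Call $r_{<j}$ *separating on scale $\sigma$* if, for each of these codes in scale $\sigma$, every $\sigma$-sparse certificate for $\varphi^0$ conflicts with every $\sigma$-sparse certificate for $\varphi^1$. In that case
$$\text{if a $\sigma$-sparse certificate for $\varphi^b$ is true, then $C_{e,x}$ outputs $b$.}\tag{2}$$
For $b=1$, the true certificate remains consistent in every round. For $b=0$, the certificate chosen in a round conflicts with the true one. Both are consistent with the earlier answers, so the conflict is on a variable not yet queried. Thus at most $w_\sigma$ rounds are completed, and the output is 0.

**C. Two kinds of suppliers.** We define sets $B_j$. For a code with $e\in E$ and $j_e=j$, we use the value demanded by (A1) if exactly one machine accepts, and the output of $C_{e,x}$ otherwise. All other non-cells get their default values. The cells are chosen in one of two ways.

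- *The standard choice.* Given a $j$-supplier, the cells of $B_j$ are $\mathrm{Enc}_{r_j}(B_{j+1})$.
- *The choice for a hybrid $(\sigma,X)$.* Choose lawful values for $B_{j+1}$ by a fixed rule. The cells of $B_j$ are those of $X$ and one more in each block $s$. It is the hidden cell of row $R_s-2\sigma-1$ if $s\in B_{j+1}$, and that of row $R_s-2\sigma$ otherwise.

For fixed $r_j$, both choices define $(j-1)$-suppliers. We build the oracle by the procedure from the induction hypothesis. The standard choice gives the procedure required by the proposition.

A hybrid supplier is lawful. Indeed, $R_s$ is even and the additional cell lies above all cells of $X$ in its block, so $\mathrm{Dec}(B_j)=B_{j+1}$.

In both cases every cell of $B_j$ is hidden or belongs to $X$, where $X=\varnothing$ for the standard choice.

**Claim 1.** *Fix $r_{<j}$. Except with probability $2^{-q-3}$ over $r_j$, the path of every $D^*_\psi$ on $B_j$ contains fewer than $p$ positive answers outside $X$.*

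Suppose that a path contains $p$ such answers. There are at most $w^p$ possibilities for the times of the first $p$. These times and $X$ determine the path up to the last of them, and hence determine $p$ distinct cells. All these cells must be hidden, which has probability at most $2^{-\nu p}$. Since $(w2^{-\nu})^p\le2^{-p}$, a union bound over $\psi$ proves the claim.

**Claim 2.** *Let $\tau\ge-1$, and let $r_{<j}$ be separating on all scales up to $\tau$. Suppose that, for all $\psi$, we have $D_\psi(B_j)=\psi(A)$ and the path of $D_\psi^*$ on $B_j$ is $\tau$-sparse. Then $f_\varphi(B_j)=\varphi(A)$ for every $j$-fact $\varphi$ of scale at most $\tau$.*

We show $D_\psi^*(B_j)=\psi(A)$ by induction on the scale of $\psi$, up to $\tau$. It suffices that every code queried by $D_\psi$ agrees with its separator.

Let such a code lie in scale $\sigma$. Unless exactly one of its machines accepts, agreement holds by definition. If $M_e^b$ is the one which accepts, then by (1) and the induction hypothesis some certificate for $\varphi^b$ is true. This certificate is $\tau$-sparse, hence $\sigma$-sparse. So the separator outputs $b$ by (2), and the claim follows.

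**D. A common point is not possible.** Call $r_{<j}$ *good* if, for every hybrid, the event in (a) of the induction hypothesis has conditional probability at least $1/2$ over $r_j$. By Markov's inequality and a union bound, $r_{<j}$ is good except with probability
$$2^H\cdot2\cdot2^{-q'}=2^{-q-3}.$$

**Claim 3.** *If $r_{<j}$ is good, it is separating on every scale.*

Let $\sigma$ be the first scale on which this fails. Then, for some code in scale $\sigma$, there are $\sigma$-sparse certificates $T^0,T^1$ for $\varphi^0,\varphi^1$ which do not conflict. Let $X$ be the set of their positive variables, and consider the hybrid $(\sigma,X)$.

With probability at least $\frac12-\frac18-2w2^{-\nu}>0$ over $r_j$, the following all hold:

- the event in (a) of the induction hypothesis;
- the conclusion of Claim 1;
- no variable of $T^0$ or $T^1$ is a hidden cell.

Fix such an $r_j$. Then $T^0$ and $T^1$ are both true in $B_j$. All cells of $B_j$ lie in rows at most $R_s-2\sigma$, and $2d_\sigma+p\le d_{\sigma-1}$. So the paths of all $D^*_\psi$ are $(\sigma-1)$-sparse. By (1) and Claim 2 with $\tau=\sigma-1$, both machines accept $x$.

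The oracle is faithful to a lawful supplier. It is therefore an allowable extension which refutes $e$, contrary to our assumption. This proves Claim 3.

**E. The standard choice.** The probability that $2t_s+1>R_s-2S-2$ for some block is at most $2^P(1-\varepsilon)^{2^{\nu-2}}$. This is less than $2^{-q-3}$ for large $m$. Outside this event, $\mathrm{Dec}(B_j)=B_{j+1}$, and the paths satisfying Claim 1 are $S$-sparse.

Exclude also the events that $r_{<j}$ is not good, that Claim 1 fails, and that (a) of the induction hypothesis fails. By Claims 2 and 3, with probability at least $1-2^{-q-1}$,
$$A\text{ is $j$-faithful, and }\varphi(A)=f_\varphi(B_j)\text{ for all $j$-facts }\varphi.\tag{3}$$

**F. Removing the scales.** Each $f_\varphi$ has polynomial width, so the logarithm of its number of distinct terms is polynomial. We remove its cells one scale at a time, from the highest scale occurring in it to the lowest.

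Suppose that we have a tree which asks bits of $B_{j+1}$, and DNFs in the cells of scales at most $\sigma$. Suppose also that this tree depends only on $r_{<j}$ and on $r_j$ above scale $\sigma$. Initially the tree is the single question $f_\varphi$.

Apply Lemma 2.3(a) to each DNF in the tree. Here $r$ is the part of $r_j$ in scale $\sigma$, the bits $z$ are those of $B_{j+1}$ in scale $\sigma$, and $u$ consists of the cells of $B_j$ in the lower scales. By the definition of a supplier, $z$ and $u$ depend only on seeds from the lower scales. Thus conditioning on all seeds except $r$ fixes the DNF, $z$ and $u$, as the lemma requires.

If the current tree has depth $d$, choose the parameter $q$ of the lemma polynomial and at least $d+p+S$. Then all replacements on this scale are correct, except with probability $2^{-p-S}$. The new tree again has polynomial depth.

After at most $S$ steps the DNFs have no variables, and we have a tree $D_\varphi$ on $B_{j+1}$. It has the required locality, and it differs from $f_\varphi(B_j)$ with probability at most $2^{-p}$. A union bound over $\varphi$, together with (3), proves (a).

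For (b), remove the scales in the same order using Lemma 2.3(b). Each step replaces one DNF by one DNF, without reference to $z$. The final DNF is a constant, which we call $\mathrm{Poss}(\varphi)$. It differs from $f_\varphi(B_j)$ with probability at most $5Sw\varepsilon\le2^{-\nu/4}$. Together with (3), this proves (b). ∎

### 4.4 The tasks

**Lemma 4.2.** *Under the assumption of Section 4.2, some proper allowable extension fulfils the task.*

*Proof.* For (T1), apply Proposition 4.1 with $j=k$ and $q=n$. For $y=0,1$ take a lawful supplier which gives the test string $010\,0^m$ the value $y$ in $B_{k+1}$. Use the same seeds for both suppliers.

Let $\varphi$ be the fact that the given machine accepts $0^m$. With probability $1-o(1)$, both oracles are allowable, and in both of them $\varphi$ has the value $\mathrm{Poss}(\varphi)$. But $0^m\in L_k$ in exactly one of them. So one of the two fulfils the task.

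For (T2), apply Proposition 4.1 with $j=k-1$ and $q=n$. Substituting the trees for the queries of the given machine yields a tree $D$ on $B_k$. It has polynomial depth and depends only on $r_{<k}$.

Choose $a\in\{0,1\}^m$ uniformly and independently. For $y=0,1$ define a supplier of $B_k$ as follows. The only marker of size $m$ is $011ya$, and all other non-cells have their default values. The values of $B_{k+1}$ are chosen lawfully. A block $s$ receives the hidden cell of its first row if $s\in B_{k+1}$, and no cell otherwise. Since $k\notin K$, there are no requirements at level $k$. So these suppliers are lawful for all fixed $a$ and $r_k$.

Follow the path of $D$ on which all cells and all markers of size $m$ get the answer 0, and all other strings get their default values. This path is independent of $a$ and $r_k$. A query on it has a different answer in $B_k$ only if it is a hidden cell or the marker $011ya$. Each of these events has probability at most $2^{-\nu}$, as $m\ge\nu$ for large $m$.

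Hence, with probability $1-o(1)$, both oracles are allowable and the machine gives the same answer in both. Since $0^m\in U_k$ exactly when $y=1$, one of them fulfils the task. ∎

### 4.5 The iteration and the separators

*Proof of Theorem 2.* Enumerate the tasks, and begin with the empty stage. At step $i$, make requirement $i$ active, if there is one. Search for a proper allowable extension which refutes an active requirement or fulfils task $i$. One exists by Lemma 4.2.

Pass to the first extension found. If it fulfils the task, go to step $i+1$. Otherwise deactivate a refuted requirement permanently and search again. Each step ends, since only finitely many requirements are active. The searches are effective in $K$, so the resulting oracle $A$ is computable from $K$.

The tasks (T1) give $L_k\in\Delta_{k+1}^A\setminus\Sigma_k^A$ for all $k$, so the hierarchy is infinite. Condition (A2) and the tasks (T2) give $U_k\in(\Sigma_k^A\cap\Pi_k^A)\setminus\Delta_k^A$ for $k\notin K$.

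Finally let $k\in K$, and let $X_0,X_1\in\Sigma_k^A$ be disjoint. They are accepted by the machines of some requirement $e$ of level $k$. A refutation persists in all later extensions, so $e$ is never refuted. Thus (A1) holds for $e$ and all but finitely many $x$. The set
$$\{x:c(e,x)\in A_k\}$$
belongs to $\Delta_k^A$ by Lemma 3.1. After a finite modification it contains $X_1$ and is disjoint from $X_0$. ∎

## 5. Consequences

**Corollary 5.1.** *Relative to the oracle of Theorem 1, the polynomial hierarchy is infinite and, for all $k\ge1$,*
$$\Sigma_k^A\cap\Pi_k^A=\mathrm{UP}^{\Sigma_{k-1}^A}=\Delta_k^A .$$

*Proof.* A set in $\Sigma_k^A\cap\Pi_k^A$ is the only separator of itself and its complement, so it lies in $\Delta_k^A$.

For unambiguous computations we use the argument of Grollmann and Selman [GS]. Suppose that each $x$ has at most one witness, of a prescribed polynomial length, and that witnesses can be checked in $\Delta_k^A$. For $b=0,1$, the set of pairs $(x,i)$ such that $x$ has a witness with $i$-th bit $b$ is in $\Sigma_k^A$. These two sets are disjoint. A separator computes a string which is the witness whenever there is one, and we then check this string. ∎

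By Theorem 1, no relativizing argument derives a collapse of the hierarchy from these equalities, even if they are assumed at all levels. By Theorem 2, no relativizing argument derives $\mathrm{Post}(k)$ from $\mathrm{Sep}(j)$ for all $j\ne k$.

## 6. Open questions

Our proof depends on the fact that a common point of two $\Sigma_k$ sets survives the addition of hidden cells. This is what allows a hybrid to carry correct codes at the higher levels. The absence of a solution to a search problem need not survive such an addition. So the following question from [BFKRV] is left open.

**Question 1.** Is there an oracle with an infinite hierarchy relative to which, for every $k$, every total search problem with polynomially bounded, $\Delta_k$-checkable solutions is solved by a $\Delta_k$ function?

A positive answer would also answer the next question.

**Question 2.** Is there an oracle with an infinite hierarchy relative to which, for every $k$, any two disjoint $\Pi_k$ sets are separated by a $\Delta_k$ set?

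## References

- [Aa] S. Aaronson, Oracles are subtle but not malicious, *CCC* 2006.
- [AIK] S. Aaronson, D. Ingram, W. Kretschmer, The acrobatics of BQP, *CCC* 2022.
- [BGS] T. Baker, J. Gill, R. Solovay, Relativizations of the P =? NP question, *SIAM J. Comput.* 4 (1975).
- [BI] M. Blum, R. Impagliazzo, Generic oracles and oracle classes, *FOCS* 1987.
- [BFKRV] H. Buhrman, L. Fortnow, M. Koucký, J. Rogers, N. Vereshchagin, Does the polynomial hierarchy collapse if onto functions are invertible?, *Theory Comput. Syst.* 46 (2010).
- [BT] H. Buhrman, L. Torenvliet, On the cutting edge of relativization: the resource bounded injury method, *ICALP* 1994.
- [FR] L. Fortnow, J. Rogers, Separability and one-way functions, *Comput. Complexity* 11 (2002).
- [FY] L. Fortnow, T. Yamakami, Generic separations, *J. Comput. System Sci.* 52 (1996).
- [GS] J. Grollmann, A. Selman, Complexity measures for public-key cryptosystems, *SIAM J. Comput.* 17 (1988).
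- [HH] J. Hartmanis, L. Hemachandra, One-way functions and the nonisomorphism of NP-complete sets, *Theoret. Comput. Sci.* 81 (1991).
- [Ha] J. Håstad, Almost optimal lower bounds for small depth circuits, *STOC* 1986.
- [Ho] S. Hoffelner, Global Σ-separation and fixed-level Π-uniformization in forcing extensions of L, arXiv:2611.37334 (2026).
- [Ko] K. Ko, Relativized polynomial time hierarchies having exactly k levels, *SIAM J. Comput.* 18 (1989).
- [Ra] A. Razborov, Bounded arithmetic and lower bounds in Boolean complexity, in *Feasible Mathematics II*, Birkhäuser, 1995.
- [St] L. Stockmeyer, The polynomial-time hierarchy, *Theoret. Comput. Sci.* 3 (1976).
- [Ta] G. Tardos, Query complexity, or why is it difficult to separate NP^A ∩ coNP^A from P^A by random oracles A?, *Combinatorica* 9 (1989).
- [Ya] A. Yao, Separating the polynomial-time hierarchy by oracles, *FOCS* 1985.
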